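\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\tP}{\widetilde{\mathbb{P}}}
\newcommand{\tE}{\widetilde{\mathbb{E}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\ceil}[1]{\lceil#1\rceil}

\title{The Rate of Convergence for Missing Sums and Differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhao proved that the proportion of subsets of $\{0,1,\dots,n\}$ with more sums than differences (MSTD) tends to a limit $\rho$, and that a limit also exists for every other condition on the numbers of missing sums and differences. He asked how fast the convergence is. We show that the error is $(\kappa n+O(1))(3/4)^{\floor{n/2}}$, uniformly in the condition, where $\kappa$ is given by an explicit formula depending on the condition and on the parity of $n$. In total variation, the order $n(3/4)^{n/2}$ is optimal. Earlier methods give $O((3/4)^{n/4})$.

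For sets whose elements are chosen with any fixed probability $p$, we find the exact order of convergence in total variation. It has a phase transition at $p=1/\sqrt2$. We also reduce the upper bound on $\rho$ from $0.43$ to $0.0083$.
\end{abstract}

\section{Introduction}\label{sec:intro}

For a finite set $S$ of integers, write
\[
S+S=\{x+y:x,y\in S\},\qquad S-S=\{x-y:x,y\in S\}.
\]
One calls $S$ an MSTD set when $\abs{S+S}>\abs{S-S}$. Let $\rho_n$ denote the proportion of MSTD sets among the subsets of $\{0,1,\dots,n\}$. Martin and O'Bryant \cite{MO} discovered that $\rho_n$ stays bounded away from zero for large $n$. Zhao \cite{Zhao} proved that $\rho_n$ has a limit $\rho$, and that $4.28\times10^{-4}<\rho<0.43$.

Zhao's convergence theorem is more general. Put $\NN=\{0,1,2,\dots\}$, and record the numbers of missing sums and missing differences of $S\subseteq\{0,1,\dots,n\}$ in the pair
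\[
\lambda(S)=(2n+1-\abs{S+S},\ 2n+1-\abs{S-S}).
\]
He showed that for every $\Lambda\subseteq\NN^2$, the proportion $\rho_n^\Lambda$ of subsets with $\lambda(S)\in\Lambda$ has a limit $\rho^\Lambda$. This paper concerns two questions left open in \cite[Section~6]{Zhao}.
\begin{enumerate}
\item How large is $\rho_n^\Lambda-\rho^\Lambda$?
\item When is $\rho_n^\Lambda$ eventually monotone, and from which side does it approach its limit?
\end{enumerate}

No rate is stated in \cite{Zhao}, but applying the estimates there to fringes of length about $n/2$ gives the error $O((3/4)^{n/4})$. Jambhale, Kaldybayev, Miller, and Yao \cite{JKMY} obtain an error of the same order, $(1-p^2)^{n/4}$ for inclusion probability $p$, in their theorem that the numbers of missing sums on the left and on the right are nearly independent. He, Daniewski, and Miller \cite{HDM} recently showed in a Markov model that the mean of $\abs{S-S}-\abs{S+S}$ converges exponentially fast, without determining the optimal rate. The limiting distributions themselves are studied in \cite{CKL,HMP,LMO}.

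We answer the first question with an asymptotic formula. Its coefficient is expressed through a pair of infinite sets. For $L,R\subseteq\NN$, let
\[
\lambda(L,R)=\bigl(\abs{\NN\setminus(L+L)}+\abs{\NN\setminus(R+R)},\ 2\abs{\NN\setminus(L+R)}\bigr).
\]
When $\lambda(L,R)=(s,d)$ is finite, put $D=d-s$. This plays the role of $\abs{S+S}-\abs{S-S}$. Let $N_j=\abs{\{x\in L:j-x\in R\}}$, and for $\eps\in\{0,1\}$ let
\[
W_\eps=\frac12\sum_{j\ge0}\left(\frac34\right)^{\ceil{(j+\eps)/2}}\left(2^{N_j}-1\right).
\]
Write $\tE$ for the expectation when $L$ and $R$ are independent and contain each element of $\NN$ independently with probability $1/3$. We will see that $\lambda(L,R)$ and $W_\eps$ have finite means.

\begin{theorem}\label{thm:main}
Let $\eps\in\{0,1\}$ be the parity of $n$. The proportion of MSTD sets satisfies
\[
\rho_n=\rho+(\kappa_\eps n+O(1))\left(\frac34\right)^{\floor{n/2}},
\qquad\text{where}\quad
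\kappa_\eps=\tE\bigl[W_\eps(\one_{D=1}-\one_{D=2})\bigr].
\]
Moreover, $\rho<8.3\times10^{-3}$.
\end{theorem}

In particular, the number of MSTD subsets of $\{0,1,\dots,n\}$ is $2^{n+1}\rho+O(n3^{n/2})$.

The formula is a special case of the next theorem. Call $f\colon\NN^2\to\mathbb R$ \emph{Lipschitz} if changing one coordinate by $1$ changes $f$ by at most $1$. Every indicator function $\one_\Lambda$ is Lipschitz. Let $\rho_n^f$ be the average of $f(\lambda(S))$ over all $S\subseteq\{0,1,\dots,n\}$, and put
\[
\Delta^2f(s,d)=f(s+2,d)-2f(s+1,d)+f(s,d).
\]

\begin{theorem}\label{thm:gen}
For every Lipschitz $f$, the sequence $\rho_n^f$ has a limit $\rho^f$, and
\[
\rho_n^f=\rho^f+(\kappa_\eps(f)\,n+O(1))\left(\frac34\right)^{\floor{n/2}},
\qquad\text{where}\quad
\kappa_\eps(f)=\tE\bigl[W_\eps\,\Delta^2f(\lambda(L,R))\bigr].
\]
Here $\eps$ is the parity of $n$, and the implied constant is absolute.
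\end{theorem}

This determines the best possible uniform rate, and it answers the second question in several cases.

\begin{corollary}\label{cor:main}
\leavevmode
\begin{enumerate}
\item[(a)] There are constants $\tau_0,\tau_1>0$ such that
\[
\sup_\Lambda\abs{\rho_n^\Lambda-\rho^\Lambda}=(\tau_\eps n+O(1))(3/4)^{\floor{n/2}}.
\]
\item[(b)] Each of the following is strictly decreasing for large $n$, and exceeds its limit by $\Theta(n(3/4)^{n/2})$: the proportion of sets with no missing sum; the proportion of sets that are MSTD and have no missing sum; and the average of $\max(\abs{S+S}-\abs{S-S},0)$.
\item[(c)] For infinitely many $m\ge1$, the proportion of sets with $\abs{S+S}\ge\abs{S-S}+m$ exceeds its limit for all large even $n$, and is not monotone in $n$.
\end{enumerate}
\end{corollary}

Martin and O'Bryant suggested that $\rho_n$ might be increasing. By part (b), this fails if each MSTD set is weighted by its excess of sums over differences. We expect it to fail for $\rho_n$ too. However, we have not proved that the particular constants $\kappa_0,\kappa_1$ of Theorem~\ref{thm:main} are nonzero. For $\rho_n$ itself, a matching lower bound on the error and the question of monotonicity therefore remain open.

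Our last result covers all inclusion probabilities. Let $\rho_n^\Lambda(p)$ be the probability that $\lambda(S)\in\Lambda$ when $S$ contains each element of $\{0,1,\dots,n\}$ independently with probability $p$, and let $\rho^\Lambda(p)$ be its limit.

\begin{theorem}\label{thm:p}
Fix $0<p<1$. As $n\to\infty$,
\[
\sup_\Lambda\abs{\rho_n^\Lambda(p)-\rho^\Lambda(p)}\asymp
\begin{cases}
n(1-p^2)^{n/2} & \text{if } p<1/\sqrt2,\\
n^2\,2^{-n/2} & \text{if } p=1/\sqrt2,\\
(1-2p^2+p^3)^{n/3} & \text{if } p>1/\sqrt2.
\end{cases}
\]
In each case the order is attained by the event that no sum is missing.
\end{theorem}

We use two ideas from earlier work. The principle that the two ends of $S$ govern $\lambda(S)$ is due to Martin and O'Bryant \cite{MO} and was developed by Zhao \cite{Zhao}. The encoding of missing sums and differences by independent sets in graphs appears in \cite{ZhaoGroups,LMO,CKL}, and the last two of these papers use it to compute the probability that two given sums are missing. We combine these ideas with an exact expansion in which all terms larger than the true error cancel.

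Section~\ref{sec:compare} sets up the expansion. Section~\ref{sec:leading} extracts its leading term and proves Theorem~\ref{thm:gen} and Corollary~\ref{cor:main}. Section~\ref{sec:p} proves Theorem~\ref{thm:p}, and Section~\ref{sec:bound} gives the numerical bound on $\rho$. Section~\ref{sec:conclusion} discusses what remains open.

\section{Comparing a random set with its limit}\label{sec:compare}

The usual fringe argument discards every set that misses a sum between $n/2$ and $3n/2$, and this costs $(3/4)^{n/4}$. The loss is unnecessary. A missing sum $a\le n$ involves only the elements up to $a$, so it has exactly the same probability in a finite set as in an infinite one. The length of the interval matters only when the elements involved from the left overlap those involved from the right. In that case nearly every element of the interval is constrained, which is much less likely.

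Throughout, $[a,b]$ denotes an interval of integers and $n\ge1$. We fix $0<p<1$ and put $q=1-p$. Implied constants depend only on $p$. A \emph{$p$-random} subset contains each element independently with probability $p$. Put
\[
r_2=(1-p^2)^{1/2},\qquad r_3=(1-2p^2+p^3)^{1/3},\qquad \theta=1-p^2q^6.
\]
Since $r_2^6-r_3^6=p^2q^2(1-2p^2)$, the difference $r_2-r_3$ has the sign of $1/\sqrt2-p$.

We will use Harris's inequality \cite{Harris}: under a product measure on subsets, two increasing functions are nonnegatively correlated. The same then holds for two decreasing functions, and the reverse holds for one of each.

\subsection{Infinite fringe pairs}

We consider three distributions on pairs $(L,R)$ of subsets of $\NN$.
\begin{itemize}
\item Under $\PP_n$, we have $L=S$ and $R=n-S$, where $S$ is a $p$-random subset of $[0,n]$.
\item Under $\PP_\infty$, the sets $L$ and $R$ are independent $p$-random subsets of $\NN$.
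\item Under $\tP$, they are independent $\tilde p$-random subsets of $\NN$, where $\tilde p=p/(1+p)$.
\end{itemize}
For $p=1/2$ we have $\tilde p=1/3$, as in the introduction. For $i\ge0$, define the events
\[
A_i=\{i\notin L+L\},\qquad B_i=\{i\notin R+R\},\qquad C_i=\{i\notin L+R\}.
\]
Under $\PP_n$ they say that $i\notin S+S$, that $2n-i\notin S+S$, and that $n-i\notin S-S$. Under $\PP_\infty$ we have $\PP_\infty(C_i)=r_2^{2i+2}$ and
\begin{equation}\label{eq:alpha}
\alpha_i:=\PP_\infty(A_i)=\PP_\infty(B_i)=
\begin{cases} r_2^{i+1} & \text{if $i$ is odd},\\ q\,r_2^{i} & \text{if $i$ is even}.\end{cases}
\end{equation}
These probabilities are summable, so $\lambda(L,R)$ has finite mean. As $p$ is arbitrary, this conclusion and the next lemma also apply to $\tP$.

\begin{lemma}\label{lem:positive}
If $L_0,R_0\subseteq\NN$ are cofinite, then $\PP_\infty\bigl(\lambda(L,R)=\lambda(L_0,R_0)\bigr)>0$.
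\end{lemma}

\begin{proof}
Choose $m$ with $[m,\infty)\subseteq L_0\cap R_0$, and let $L'=L\cap[m,\infty)$ and $R'=R\cap[m,\infty)$. Require that $L'$ and $R'$ contain $[m,2m]$, and that every $i\ge2m$ lie in each of $L'+L'$, $R'+R'$, and $L'+R'$. These are increasing events of positive probability, and the probabilities of their complements are summable. By Harris's inequality, they all hold with positive probability. Independently, with positive probability, $L$ and $R$ agree with $L_0$ and $R_0$ below $m$. When all this happens, the two pairs have the same three sumsets.
\end{proof}

\subsection{A telescoping expansion}

Let $f$ be Lipschitz. After subtracting a constant, we may assume that $f(0,0)=0$.

\begin{definition}
A \emph{triple} is a vector $t=(a,b,c)$ of integers that are at least $-1$. Its \emph{span} is
\[
\sigma(t)=\max(a,c)+\max(b,c)+1.
\]
We write $M(t)=A_a\cap B_b\cap C_c$, where an index $-1$ imposes no condition.
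\end{definition}

For a triple $(a,b,c)$, let
\[
\lambda_{a,b,c}=\Bigl(\sum_{i=0}^a\one_{A_i}+\sum_{i=0}^b\one_{B_i},\ 2\sum_{i=0}^c\one_{C_i}\Bigr),
\qquad F(a,b,c)=f(\lambda_{a,b,c}).
\]
Set $F=0$ when some argument is $-2$. Let $\nabla_1F(a,b,c)=F(a,b,c)-F(a-1,b,c)$, define $\nabla_2$ and $\nabla_3$ likewise, and put
\[
T(t)=\nabla_1\nabla_2\nabla_3F(t).
\]
Then $F(t)$ is the sum of $T(t')$ over all triples $t'\le t$, the inequality being coordinatewise.

If $a\ge0$, then $T(t)$ is a signed sum of four values of $\nabla_1F$, each bounded in absolute value by $\one_{A_a}$. The same holds in the other two coordinates, with bounds $\one_{B_b}$ and $2\cdot\one_{C_c}$. Since $T(-1,-1,-1)=0$, we always have
\begin{equation}\label{eq:T}
\abs{T(t)}\le8\cdot\one_{M(t)}.
\end{equation}

Both $T(t)$ and $M(t)$ depend only on $L\cap[0,\max(a,c)]$ and $R\cap[0,\max(b,c)]$. When $\sigma(t)\le n$, these two sets are read from disjoint parts of $S$. Therefore
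\begin{equation}\label{eq:same}
\EE_nT(t)=\EE_\infty T(t)\quad\text{and}\quad\PP_n(M(t))=\PP_\infty(M(t))\qquad\text{if }\sigma(t)\le n.
\end{equation}

Write $\delta_n(f)=\EE_nf(\lambda(S))-\EE_\infty f(\lambda(L,R))$ for the quantity to be estimated.

\begin{lemma}\label{lem:expansion}
Let $\mathcal B_n=[-1,n]\times[-1,n-1]\times[-1,n-1]$. Then
\[
\delta_n(f)=\sum_{t\in\mathcal B_n,\ \sigma(t)>n}\EE_nT(t)-\sum_{\sigma(t)>n}\EE_\infty T(t)+O(r_2^n).
\]
\end{lemma}

\begin{proof}
For nonempty $S$ we have $\lambda(S)=\lambda_{n,n-1,n-1}$. For the empty set, the two sides differ by $1$ in the second coordinate. Hence
\[
\EE_nf(\lambda(S))=\sum_{t\in\mathcal B_n}\EE_nT(t)+O(q^n),
\]
and $q<r_2$. By \eqref{eq:T} and the bound $\PP_\infty(M(t))\le r_2^{\max(a,b,c)}$, we also have the absolutely convergent expansion $\EE_\infty f(\lambda(L,R))=\sum_t\EE_\infty T(t)$.

The only triple with $\sigma(t)\le n$ outside $\mathcal B_n$ is $(-1,n,-1)$, which contributes $O(r_2^n)$. All other triples with $\sigma(t)\le n$ cancel by \eqref{eq:same}.
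\end{proof}

\subsection{The graph of a triple}

For a finite simple graph $G$, let $e(G)$ be its number of edges, and let $I(G)$ be the probability that a $p$-random set of vertices is independent. For the paths $P_2$ and $P_3$ on two and three vertices, $I(P_2)=r_2^2$ and $I(P_3)=r_3^3$.

\begin{lemma}\label{lem:cost}
If $G$ has maximum degree at most $4$ and $H$ is a spanning subgraph of $G$, then
\[
I(G)\le\theta^{e(G)-e(H)}I(H).
\]
\end{lemma}

\begin{proof}
It suffices to treat the case where $G$ is $H$ with one extra edge $xy$. Consider the event that the random set contains $x$ and $y$, avoids their at most six neighbors in $H$, and contains no edge among the remaining vertices. It has probability at least $p^2q^6I(H)$. On this event the set is independent in $H$ but not in $G$.
\end{proof}

Let $\mathcal K_n$ be the set of triples $t=(a,b,c)$ with
\[
a,b\le n,\qquad (a,b)\ne(n,n),\qquad c<n,\qquad\sigma(t)\ge n.
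\]
It contains every triple in the first sum of Lemma~\ref{lem:expansion}, and every triple of span exactly $n$.

For $t\in\mathcal K_n$, define a graph $G_n(t)$ on $[0,n]$. Distinct vertices $x,y$ are adjacent if $x+y=a$ (an \emph{$a$-edge}), if $x+y=2n-b$ (a \emph{$b$-edge}), or if $\abs{x-y}=n-c$ (a \emph{$c$-edge}). The maximum degree is at most $4$, and
\[
\PP_n(M(t))\le I(G_n(t)).
\]
The $a$-edges cover $[0,a]$ and the $b$-edges cover $[n-b,n]$, except for the midpoints of these intervals. The $c$-edges cover $[0,c]\cup[n-c,n]$. Since $a\ne2n-b$, and a pair is determined by its sum and difference, at most two edges belong to more than one family. Thus
\begin{equation}\label{eq:edges}
e(G_n(t))=\frac{a+b}2+c+O(1).
\end{equation}

\begin{lemma}\label{lem:factor}
For $t\in\mathcal K_n$, the graph $G=G_n(t)$ has a spanning subgraph $H$ whose components are copies of $P_2$, copies of $P_3$, and at most two isolated vertices. If $H$ has $n_2$ copies of $P_2$ and $n_3$ copies of $P_3$, and $u=e(G)-e(H)$, then
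\begin{equation}\label{eq:factor}
I(G)\le\theta^ur_2^{2n_2}r_3^{3n_3},\qquad
2n_2+3n_3=n+O(1),\qquad
\frac{a+b}2+c=u+n_2+2n_3+O(1).
\end{equation}
\end{lemma}

\begin{proof}
If $2c+1\ge n$, the $c$-edges alone cover every vertex. Otherwise all three families are matchings. The intervals $[0,\max(a,c)]$ and $[n-\max(b,c),n]$ have union $[0,n]$, because $\sigma(t)\ge n$. Each of them is covered by a single family, apart from at most one vertex.

In both cases we get a spanning subgraph with maximum degree at most $2$ and at most two isolated vertices. Its other components are paths and cycles, which can be cut into copies of $P_2$ and $P_3$. Now \eqref{eq:factor} follows from Lemma~\ref{lem:cost} and \eqref{eq:edges}.
\end{proof}

\subsection{Two missing sums}

The main term will come from one missing sum on each side, with a short overlap. Here the finite and infinite models can be compared exactly.

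\begin{lemma}\label{lem:two}
Suppose that $a+b=n+j$, where $0\le j\le k$ and $2k<\min(a,b)$. If $\phi$ depends only on $L\cap[0,k]$ and $R\cap[0,k]$, then
\[
\EE_\infty[\one_{A_a\cap B_b}\,\phi]=\alpha_a\alpha_b\,\tE[\phi]
\qquad\text{and}\qquad
\EE_n[\one_{A_a\cap B_b}\,\phi]=\alpha_a\alpha_b\,\tE[q^{-N_j}\phi].
\]
\end{lemma}

\begin{proof}
Under $\PP_\infty$, conditioning on $A_a$ leaves the pairs $\{x,a-x\}$ with $x<a/2$ independent, and puts each such $x$ in $L$ with probability $pq/(1-p^2)=\tilde p$. The same applies to $R$, which proves the first formula.

For the second, condition on $L\cap[0,k]$ and $R\cap[0,k]$. They have the same joint distribution under $\PP_n$ and $\PP_\infty$. Under $\PP_n$, the events $A_a$ and $B_b$ involve the intervals $[0,a]$ and $[n-b,n]$. These meet in $[a-j,a]$, which is disjoint from $[0,k]$ and from $[n-k,n]$.

Consider a point $a-x$ of the overlap, where $0\le x\le j$. The only demand that $A_a$ makes on it is that it be absent if $x\in L$. Since $n-(a-x)=b-(j-x)$, the only demand that $B_b$ makes is that it be absent if $j-x\in R$. When both demands are made, they are met with probability $q$ under $\PP_n$. Under $\PP_\infty$ they concern two independent points, and are met with probability $q^2$. All other constraints contribute the same factors in the two models.

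The conditional probability of $A_a\cap B_b$ under $\PP_n$ is therefore $q^{-N_j}$ times that under $\PP_\infty$. Now apply the first formula to $q^{-N_j}\phi$.
\end{proof}

Under $\tP$, the variable $N_j$ is binomial with parameters $j+1$ and $\tilde p^{\,2}$. Hence
\begin{equation}\label{eq:moment}
\tE[q^{-N_j}]=\left(1+\frac{p^3}{q(1+p)^2}\right)^{j+1}=\left(\frac{r_3^3}{r_2^4}\right)^{j+1}.
\end{equation}

\section{The leading term}\label{sec:leading}

In this section $p<1/\sqrt2$. Write $r=r_2$ and
\[
\eta=\max\{\theta^{1/2},(r_3/r_2)^3\}.
\]
Then $r\le\eta<1$. Also $(1-\tilde p^{\,2})^{1/2}\le\eta$, because $\tilde p\ge pq$. By \eqref{eq:moment},
\begin{equation}\label{eq:moment2}
r^j\,\tE[q^{-N_j}]\ll\eta^j.
\end{equation}
For $p=1/2$, this shows that $W_0$ and $W_1$ have finite means.

\subsection{Proof of Theorem~\ref{thm:gen}}

In this range of $p$, a triple matters only if its graph is close to a perfect matching.

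\begin{lemma}\label{lem:decay}
\leavevmode
\begin{enumerate}
\item[(a)] In either sum of Lemma~\ref{lem:expansion}, the term indexed by $(a,b,c)$ is $O(r^n\eta^{a+b+2c-n})$.
\item[(b)] Suppose that $0\le a,b<n$ and $a+b=n+j$ with $j\ge0$. Under both $\PP_n$ and $\PP_\infty$, the event $A_i\cap A_a\cap B_b$ has probability $O(r^n\eta^{i+j})$ for $0\le i<a$. So does $B_i\cap A_a\cap B_b$ for $0\le i<b$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t\in\mathcal K_n$, the relations \eqref{eq:factor} give $a+b+2c-n=2u+n_3+O(1)$, and so
\begin{equation}\label{eq:decay}
I(G_n(t))\ll r^n\theta^u(r_3/r_2)^{3n_3}\ll r^n\eta^{a+b+2c-n}.
\end{equation}
With \eqref{eq:T}, this proves (a) for the first sum. For the second, use \eqref{eq:same} and apply \eqref{eq:decay} with $\sigma(t)$ in place of $n$. The resulting bound is no larger, since $\sigma(t)>n$ and $r\le\eta$.

For (b), the event $A_i$ adds a matching of $\ceil{i/2}$ new edges to $G_n(a,b,-1)$. By Lemma~\ref{lem:cost}, this multiplies the bound \eqref{eq:decay} by $\theta^{i/2}\le\eta^i$. For $\PP_\infty$, again replace $n$ by the span $a+b+1$. The case of $B_i$ is symmetric.
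\end{proof}

\begin{proposition}\label{prop:leading}
If $p<1/\sqrt2$, then uniformly over Lipschitz $f$,
\[
\delta_n(f)=qn\sum_{j\ge0}(1-p^2)^{\ceil{(n+j)/2}}\,
\tE\bigl[(q^{-N_j}-1)\,\Delta^2f(\lambda(L,R))\bigr]+O(r^n).
\]
\end{proposition}

\begin{proof}
We start from Lemma~\ref{lem:expansion}. Write $g=\Delta^2f$, so that $\abs g\le2$.

\medskip\noindent\emph{Step 1: discarding triples.}
For a triple with $\sigma(t)>n$, put $j=\sigma(t)-n-1\ge0$. The exponent in Lemma~\ref{lem:decay}(a) is
\[
a+b+2c-n=j+\min(a,c)+\min(b,c).
\]
At most three triples with $c>\min(a,b)$ share given values of $j$, $\min(a,c)$, and $\min(b,c)$. Indeed, there is at most one in each of the cases $a,b<c$; $b<c\le a$; and $a<c\le b$. These triples therefore contribute $O(r^n)$ in total.

Now suppose that $c\le h:=\min(a,b)$. Then $a+b=n+j$, and the term is $O(r^n\eta^{j+2c})$. Put $k=\floor{h/3}$, and call the pair $(a,b)$ \emph{good} if $h\ge1$ and $0\le j\le k$. If the pair is not good, or if $c>k$, then $h\le3\max(j,c)$. For given $j$ and $c$ there are $O(j+c+2)$ such triples, so they too contribute $O(r^n)$.

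What remains are the triples with $(a,b)$ good and $-1\le c\le k$. A good pair satisfies $2k<h$ and $a,b<n$, so all these triples lie in $\mathcal B_n$.

\medskip\noindent\emph{Step 2: the contribution of a good pair.}
The sum over $c$ telescopes:
\[
\sum_{c=-1}^kT(a,b,c)=\nabla_1\nabla_2F(a,b,k)=\one_{A_a\cap B_b}\,g(\lambda_{a-1,b-1,k}).
\]
By Lemma~\ref{lem:decay}(b), summed over $i>k$, replacing $\lambda_{a-1,b-1,k}$ with $\lambda_{k,k,k}$ changes the expectation by $O(r^n\eta^{j+k})$ in both models. By Lemma~\ref{lem:two}, the pair thus contributes
\[
\alpha_a\alpha_b\,\tE\bigl[(q^{-N_j}-1)\,g(\lambda_{k,k,k})\bigr]+O(r^n\eta^{j+k})
\]
to $\delta_n(f)$.

The event $\lambda_{k,k,k}\ne\lambda(L,R)$ equals $\bigcup_{i>k}(A_i\cup B_i\cup C_i)$. It is decreasing and has $\tP$-probability $O(\eta^k)$, whereas $q^{-N_j}$ is increasing. Since $\alpha_a\alpha_b\le r^{n+j}$, Harris's inequality and \eqref{eq:moment2} let us replace $\lambda_{k,k,k}$ with $\lambda(L,R)$ at a further cost of $O(r^n\eta^{j+k})$.

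Each value of $(j,k)$ arises from at most six good pairs, so these errors add up to $O(r^n)$. Hence
\begin{equation}\label{eq:almost}
\delta_n(f)=\sum_{j\ge0}\tE\bigl[(q^{-N_j}-1)\,g(\lambda(L,R))\bigr]
\sum_{\substack{(a,b)\text{ good}\\ a+b=n+j}}\alpha_a\alpha_b+O(r^n).
\end{equation}

\medskip\noindent\emph{Step 3: summing over good pairs.}
For fixed $j$, a pair with $a+b=n+j$ is good exactly when $\min(a,b)\ge\max(3j,1)$. So $a$ takes $n/2+O(j+1)$ values of each parity.

If $n+j$ is odd, then $\alpha_a\alpha_b=qr^{n+j+1}$ by \eqref{eq:alpha}. If $n+j$ is even, then $\alpha_a\alpha_b$ is $q^2r^{n+j}$ or $r^{n+j+2}$, according to the parity of $a$. The average of these two values is $qr^{n+j}$, because $q^2+r^2=2q$. In both cases, the inner sum in \eqref{eq:almost} is
\[
q\,(n+O(j+1))\,(1-p^2)^{\ceil{(n+j)/2}}.
\]
By \eqref{eq:moment2}, the terms $O(j+1)$ contribute $O\bigl(r^n\sum_j(j+1)\eta^j\bigr)=O(r^n)$.
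\end{proof}

Theorem~\ref{thm:gen} is the case $p=1/2$, since $\ceil{(n+j)/2}=\floor{n/2}+\ceil{(j+\eps)/2}$. For the function $f_m(s,d)=\one_{d-s\ge m}$ we have
\begin{equation}\label{eq:margin}
\Delta^2f_m(s,d)=\one_{d-s=m}-\one_{d-s=m+1}.
\end{equation}
Taking $m=1$ gives the asymptotic formula in Theorem~\ref{thm:main}.

\subsection{Applications}\label{sec:applications}

Let $p=1/2$. Subtracting consecutive terms in Theorem~\ref{thm:gen} gives
\begin{equation}\label{eq:step}
\frac{\rho_n^f-\rho_{n+1}^f}{(3/4)^{\floor{n/2}}}=O(1)+
\begin{cases}
\bigl(\kappa_0(f)-\kappa_1(f)\bigr)n & \text{if $n$ is even},\\[2pt]
\bigl(\kappa_1(f)-\frac34\kappa_0(f)\bigr)n & \text{if $n$ is odd}.
\end{cases}
\end{equation}
This decides eventual monotonicity whenever the two coefficients are nonzero. The sequence eventually decreases if both are positive, increases if both are negative, and alternates otherwise.

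\begin{proof}[Proof of Corollary~\ref{cor:main}]
The difference $W_0-W_1$ is a combination, with positive coefficients, of the numbers $2^{N_j}-1$ with $j$ even. The same is true of $W_1-\frac34W_0$ with $j$ odd. Almost surely $L+R$ is cofinite, so almost surely
\begin{equation}\label{eq:W}
W_0>W_1>\tfrac34W_0>0.
\end{equation}

The three quantities in (b) correspond to the following functions. Each row also lists a cofinite pair at which $\Delta^2f=1$. The last two pairs extend fringe pairs listed in \cite[Section~2.1]{Zhao}.
\[
\begin{array}{lllll}
f & \Delta^2f & L_0 & R_0 & \lambda(L_0,R_0)\\ \hline
\one_{s=0} & \one_{s=0} & \NN & \NN & (0,0)\\
\one_{s=0,\,d>0} & \one_{s=0,\,d>0} & \{0,1,2,5\}\cup[8,\infty) & \{0,1,3,4\}\cup[8,\infty) & (0,2)\\
\max(d-s,0) & \one_{d-s=1} & \{0,2,3\}\cup[7,\infty) & \{0,1,2,5\}\cup[7,\infty) & (1,2)
\end{array}
\]
In each case $\Delta^2f(\lambda(L,R))$ is nonnegative, and by Lemma~\ref{lem:positive} it is positive with positive probability. So \eqref{eq:W} gives $\kappa_0(f)>\kappa_1(f)>\frac34\kappa_0(f)>0$. Part (b) now follows from Theorem~\ref{thm:gen} and \eqref{eq:step}.

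Since the error in Theorem~\ref{thm:gen} is uniform, (a) holds with $\tau_\eps=\sup_\Lambda\abs{\kappa_\eps(\one_\Lambda)}$. This number is at most $2\tE W_\eps$, and it is positive by the first row of the table.

For (c), let $\mu(m)=\tE[W_0\one_{D=m}]$. Take a set $U\subseteq\NN$ with $v$ elements, including $0$, such that $\abs{U+U}=v(v+1)/2$. Put $K=2\max U+1$. The pair $\{0\}\cup[K,\infty)$, $U\cup[K,\infty)$ has
\[
D=1+\frac{v(v+1)}2-2v.
\]
By Lemma~\ref{lem:positive}, $\mu(m)>0$ for arbitrarily large $m$. Since $\mu(m)\to0$, it follows from \eqref{eq:margin} that $\kappa_0(f_m)=\mu(m)-\mu(m+1)>0$ for infinitely many $m\ge1$. For each such $m$, the proportion starts at zero and exceeds its limit for all large even $n$, so it is not monotone.
\end{proof}

\section{Extension to all inclusion probabilities}\label{sec:p}

We now prove Theorem~\ref{thm:p}. For $p<1/\sqrt2$, Proposition~\ref{prop:leading} gives the upper bound. With $f=\one_{s=0}$ and Lemma~\ref{lem:positive}, it also gives the lower bound.

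For the rest of the section, assume that $p\ge1/\sqrt2$, so that $r_3\ge r_2$. Covering the interval by copies of $P_3$ now costs no more than covering it by a matching.

\subsection{The upper bound}

Let $Z_n=\sum_{t\in\mathcal K_n}I(G_n(t))$. By Lemma~\ref{lem:expansion}, \eqref{eq:T}, and \eqref{eq:same},
\[
\abs{\delta_n(f)}\ll r_2^n+\sum_{m\ge n}Z_m.
\]
The upper bound is therefore a consequence of the following estimate.

\begin{lemma}
If $p=1/\sqrt2$, then $Z_n\ll n^2r_3^n$. If $p>1/\sqrt2$, then $Z_n\ll r_3^n$.
\end{lemma}

\begin{proof}
For each $t\in\mathcal K_n$, fix $H$ as in Lemma~\ref{lem:factor}, with its parameters $u,n_2,n_3$. Call an edge of $G_n(t)$ \emph{inner} if both of its ends have degree at least $2$. Every edge of $H$ has an end of degree $1$ in $H$. So an inner edge either lies outside $H$ or meets an edge outside $H$, and there are $O(u)$ inner edges.

On the other hand, with $O(1)$ exceptions, an edge is inner whenever each of its ends lies in an interval covered by another family. We apply this in three cases.
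\begin{description}
\item[Case 1: $a,b\le c$.] The $a$-edges lie in $[0,c]$ and the $b$-edges lie in $[n-c,n]$. Hence $a,b=O(u+1)$.

\item[Case 2: $b\le c<a$, or its mirror image.] As before, $b=O(u+1)$. The $c$-edges $\{x,x+n-c\}$ with $0\le x\le a+c-n$ lie in $[0,a]$. Also $a+c\ge n-1$, since $\sigma(t)\ge n$. Hence $a+c=n+O(u+1)$.

\item[Case 3: $c<a,b$.] Each $c$-edge has one end in $[0,a]$ and the other in $[n-b,n]$, so $c=O(u+1)$. The $a$-edges $\{x,a-x\}$ with $n-b\le x\le a+b-n$ lie in $[n-b,n]$. Hence $a+2b\le2n+O(u+1)$. By symmetry, $2a+b\le2n+O(u+1)$.
\end{description}

In every case some coordinate of $t$ is $O(u+1)$, so $O((u+1)n^2)$ triples have a given value of $u$. By \eqref{eq:factor}, each has $I(G_n(t))\ll r_3^n\theta^u$. Summing over $u$ proves the first claim.

Now let $p>1/\sqrt2$. Put $w=u+n_2+1$ and $\zeta=\max\{\theta,(r_2/r_3)^2\}<1$. By \eqref{eq:factor},
\[
I(G_n(t))\ll r_3^n\zeta^w
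\qquad\text{and}\qquad
\frac{a+b}2+c=\frac{2n}3+O(w).
\]
Together with the three cases, the last relation places $t$ within $O(w)$ of one of the points
\[
\left(0,0,\tfrac{2n}3\right),\qquad
\left(\tfrac{2n}3,0,\tfrac n3\right),\qquad
\left(0,\tfrac{2n}3,\tfrac n3\right),\qquad
\left(\tfrac{2n}3,\tfrac{2n}3,0\right).
\]
In Case 3, for instance, we get $a+b=4n/3+O(w)$, and the two inequalities then give $a,b\le2n/3+O(w)$. Thus $O(w^3)$ triples have a given value of $w$, and summing over $w$ proves the second claim.
\end{proof}

\subsection{The lower bound}

Take $f=\one_{s=0}-1$. Then $T(a,b,c)=0$ for $c\ge0$. For $a,b\ge0$, the variable $T(a,b,-1)$ is the indicator of $A_a\cap B_b\cap Q_{a,b}$, where $Q_{a,b}$ is the event that no $A_i$ with $0\le i<a$ and no $B_i$ with $0\le i<b$ occurs. So all terms of the first sum in Lemma~\ref{lem:expansion} are nonnegative. The second sum is $O\bigl(\sum_{a+b\ge n}r_2^{a+b}\bigr)=O(nr_2^n)$. Therefore
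\begin{equation}\label{eq:lower}
\delta_n(f)\ge\sum_{n/2\le a,b<2n/3}\PP_n(A_a\cap B_b\cap Q_{a,b})-O(nr_2^n).
\end{equation}

\begin{lemma}
If $n$ is large and $n/2\le a,b<2n/3$, then
\[
\PP_n(A_a\cap B_b\cap Q_{a,b})\gg r_2^n\,(r_3/r_2)^{3(a+b-n)}.
\]
\end{lemma}

\begin{proof}
Put $j=a+b-n$, so that $0\le2j<\min(a,b)$. Lemma~\ref{lem:two} with $k=j$ and $\phi=1$, together with \eqref{eq:moment}, gives
\[
\PP_n(A_a\cap B_b)\asymp r_2^n(r_3/r_2)^{3j}.
\]
We condition on $A_a\cap B_b$ and show that $Q_{a,b}$ has probability bounded away from zero.

Let $G=G_n(a,b,-1)$ and $\ell=\floor{n/6}$. The event $A_a\cap B_b$ says that $S$ is independent in $G$ and avoids at most two midpoints. By Harris's inequality, its probability is at least $q^2I(G)$. So by Lemma~\ref{lem:cost}, each $A_i$ with $i<a$ and each $B_i$ with $i<b$ has conditional probability at most $q^{-2}\theta^{i/2}$. The total over $i\ge\ell$ is $o(1)$.

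The events with $i<\ell$ depend only on $S\cap V$, where $V=[0,\ell-1]\cup[n-\ell+1,n]$. Each $x\in V$ is not a midpoint and has exactly one neighbor in $G$, which lies outside $V$. Condition further on $S\cap(V\setminus\{x\})$. Because $A_a\cap B_b$ is decreasing, the neighbor is absent with probability at least $q$. Given that it is absent, $x$ is present with probability $p$.

Revealing the points of $V$ one at a time, we see that $S\cap V$ stochastically dominates a $pq$-random subset of $V$. Apply Lemma~\ref{lem:positive} with $L_0=R_0=\NN$ and with $pq$ in place of $p$. It shows that, with conditional probability at least a positive constant, no $A_i$ or $B_i$ with $i<\ell$ occurs.
\end{proof}

If $p=1/\sqrt2$, then $r_2=r_3=2^{-1/2}$. The sum in \eqref{eq:lower} has $\Theta(n^2)$ terms, each $\gg2^{-n/2}$, so $\delta_n(f)\gg n^22^{-n/2}$. If $p>1/\sqrt2$, the single term $a=b=\ceil{2n/3}-1$ is $\gg r_3^n$, and $nr_2^n=o(r_3^n)$. This completes the proof of Theorem~\ref{thm:p}.

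\section{Bounding the limit}\label{sec:bound}

It remains to prove the numerical bound in Theorem~\ref{thm:main}. We deduce it from Zhao's enumeration of fringe pairs, with no new search. The point is that a missing middle sum can never help a set to be MSTD, so only the much rarer missing middle differences need an error term.

Let $p=1/2$, so that $\rho=\PP_\infty(D>0)$. Translating $L$ or $R$ by $1$ adds $2$ to both coordinates of $\lambda(L,R)$ and leaves $D$ unchanged. We may therefore condition on $0\in L\cap R$. Put
\[
D_k=\abs{(L+L)\cap[0,k]}+\abs{(R+R)\cap[0,k]}-2\abs{(L+R)\cap[0,k]}.
\]
Then $D_k\to D$ almost surely, and $D_k\le D_{k-1}$ unless $C_k$ occurs. So if $D>0$, then either $C_i$ occurs for some $i>20$, or $D_{20}>0$. The first alternative has probability at most
\[
\sum_{i>20}\frac14\left(\frac34\right)^{i-1}=\left(\frac34\right)^{20}<3.18\times10^{-3}.
\]

Let $m_k$ count the pairs $(L,R)$ of subsets of $[0,k]$, both containing $0$, for which $D_k>0$ and at least one of the conditions $k\in L+L$, $k\in R+R$, $D_{k-1}>0$ fails. These are Zhao's minimal MSTD fringe pairs. By \cite[Section~2.1 and Table~1]{Zhao}, $m_k=0$ for $k<6$, and $m_6,\dots,m_{20}$ are
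\begin{gather*}
8,\ 10,\ 54,\ 106,\ 396,\ 1034,\ 3120,\ 8316,\ 26390,\ 71594,\\
211356,\ 612824,\ 1746622,\ 5331566,\ 14747652.
\end{gather*}
If $D_{20}>0$, take the least $k$ with $D_k>0$. Then $(L\cap[0,k],R\cap[0,k])$ is one of these $m_k$ pairs, each of which has probability $4^{-k}$. So the second alternative has probability at most
\[
\sum_{k=6}^{20}m_k4^{-k}<5.04\times10^{-3}.
\]
Adding the two bounds gives $\rho<8.3\times10^{-3}$, which completes the proof of Theorem~\ref{thm:main}.

\section{Conclusion and discussion}\label{sec:conclusion}

For a uniformly random set, the main effect of the finite length of the interval comes from two missing sums at distance about $n$. Such a pair has probability of order $(3/4)^{n/2}$ and can be placed in about $n$ ways. It lowers the density of the fringes to $1/3$, and it acts on $f$ through a second difference. This accounts for the shape of Theorem~\ref{thm:gen}. For $p>1/\sqrt2$, configurations built from paths on three vertices take over.

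The following questions remain.
\begin{enumerate}
\item Do the constants of Theorem~\ref{thm:main} satisfy $\kappa_0>\kappa_1>\frac34\kappa_0$? This says that $D=1$ is more likely than $D=2$ after weighting $\tP$ by $W_0-W_1$, and also after weighting it by $W_1-\frac34W_0$. We conjecture that it holds. By \eqref{eq:step}, $\rho_n$ would then rise above $\rho$ and eventually decrease to it.
\item Is there a set $\Lambda$ for which the two coefficients in \eqref{eq:step}, with $f=\one_\Lambda$, have opposite signs?
\item Can one prove an upper bound on $\rho$ close to the Monte Carlo estimate $4.5\times10^{-4}$ of \cite{MO}?
\end{enumerate}

\end{document}
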